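\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[table]{xcolor}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}[1]{\texttt{#1}}

\begin{document}

\title{\textbf{Strictly self-assembling the Menger sponge and other discrete self-similar fractals non-cooperatively in 3D}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether cooperative binding is needed to grow a discrete self-similar fractal in Winfree's abstract Tile Assembly Model, when tiles must be placed on every point of the fractal and nowhere else (strict self-assembly). Becker, Hader and Patitz gave the first strict constructions of such fractals in this model, and both of their constructions rely on cooperation. We prove that cooperation is unnecessary in three dimensions. The Menger sponge strictly self-assembles at temperature 1, without scaling, from a single seed tile and in a directed system. So does every 3D fractal whose generator is connected and contains the edges of its bounding box. The same holds for two stacked copies of the Sierpinski carpet, or of any planar fractal whose generator is connected and is crossed in each direction by two disjoint paths with aligned ends. The proof is based on a single infinite walk that covers the fractal, visits each point a bounded number of times, and is a fixed point of a refinement operation. Although the walk carries only a bounded amount of information, it knows, on first reaching a point, everything that it will ever do there. We convert this walk into tiles using the large clique minors that the fractal contains.
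\end{abstract}

\section{Introduction}

A basic way to measure the power of a model of algorithmic self-assembly is to ask which infinite shapes it can build from finitely many kinds of parts. In this paper, we study this question for a benchmark class of shapes in the weakest setting of Winfree's abstract Tile Assembly Model (aTAM) \cite{Winfree}. In the aTAM, unit squares or cubes, called tiles, carry glues on their sides and attach one at a time to an assembly that grows from a seed. A tile may attach if the glues that it shares with its neighbors have total strength at least a threshold called the temperature. At temperature 2, a tile can be made to wait until two of its neighbors are present, which is known as cooperative binding. At temperature 1, one matching glue always suffices. A shape strictly self-assembles if every completed assembly has exactly that shape, and a system is directed if it has only one completed assembly.

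Discrete self-similar fractals are a demanding benchmark for strict self-assembly. They are aperiodic, so building one takes computation, yet they have holes at every scale, so there is no large solid region in which to compute. Lathrop, Lutz and Summers \cite{LLS} proved that the Sierpinski triangle does not strictly self-assemble at any temperature. Patitz and Summers \cite{PS} and Furcy and Summers \cite{Pier} extended this to larger classes of fractals. Positive results were obtained in other models, for example with two-handed assembly by Hendricks and Opseth \cite{HO} and with tiles that change state by Haun et al.\ \cite{TA}. For the aTAM itself, the question remained open until Becker, Hader and Patitz \cite{BHP} (see also \cite{Becker}) gave two cooperative constructions of planar fractals.

Without cooperation, the known results on strictly self-assembling fractals in the aTAM are negative. Doty, Patitz and Summers \cite{DPS} showed that directed planar temperature-1 systems satisfying a pumpability condition build only finite unions of periodic sets, and hence no non-trivial fractal. Meunier and Regnault \cite{MR}, building on \cite{MRW}, obtained such a description for all directed planar systems. In 3D, temperature 1 is much stronger. Cook, Fu and Schweller \cite{CFS} simulated Turing machines using only two layers, and Furcy, Micka and Summers \cite{FMS} built squares in two layers from an asymptotically optimal number of tile types.

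These results do not carry the constructions of \cite{BHP} over to temperature 1. The conversion in \cite{CFS} applies to systems that grow in a zig-zag order, and it changes the scale of the shape. Moreover, Meunier et al.\ \cite{WML} proved that temperature-1 systems cannot simulate the dynamics of all temperature-2 systems, even in 3D and up to scaling. Roughly, they cannot wait for two independently growing branches to meet. Thus, it was not known whether the strict self-assembly of fractals requires cooperation.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|c|}\hline
Directed systems & 2D Temperature 2 & 2D Temperature 1 & 3D Temperature 1\\ \hline
Simulate Turing machines & Yes \cite{Winfree} & No \cite{DPS,MR} & Yes \cite{CFS}\\ \hline
Strictly self-assemble a fractal & Yes \cite{BHP} & No \cite{DPS,MR} & \cellcolor{gray!30} Yes\\ \hline
\end{tabular}
\caption{\label{tbl:results}The state of the art for directed systems in the aTAM. The contribution of this paper is highlighted.}
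\end{table}

We prove that it does not. See Table~\ref{tbl:results} for a summary. Our first result is:

\begin{theorem}\label{thm:sponge}
Let $G\subseteq\Z^3$ be a connected generator that contains the twelve edges of its box. The fractal generated by $G$ strictly self-assembles in a directed, singly-seeded system at temperature 1.
\end{theorem}

The generator of the Menger sponge consists of exactly the edges of a $3\times3\times3$ box, so Theorem~\ref{thm:sponge} applies to it. We know of no published strict construction of this shape in the aTAM at any temperature. The theorem also covers very sparse shapes: the edges of a $c\times c\times c$ box generate a fractal of dimension $\log(12c-16)/\log c$, which tends to $1$.

Our second result concerns planar fractals. A \emph{horizontal linkage} in a planar generator is a set of pairwise disjoint paths from the first column of its box to the last, such that the set of rows in which they start equals the set of rows in which they end. \emph{Vertical linkages} are defined symmetrically.

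\begin{theorem}\label{thm:carpet}
Let $G\subseteq\Z^2$ be a connected generator with a horizontal linkage and a vertical linkage of two paths each, and let $F$ be the fractal that it generates. Then $F\times\{0,1\}$ strictly self-assembles in a directed, singly-seeded system at temperature 1.
\end{theorem}

Theorem~\ref{thm:carpet} applies to every connected generator that contains the boundary of its box, including that of the Sierpinski carpet. By the planar results above, the second layer cannot be removed. The corresponding previous result, which uses cooperation, is:

\begin{theorem*}[Becker, Hader and Patitz \cite{BHP}]
If some stage of a planar discrete self-similar fractal has bandwidth at least $2$ both between its north and south sides and between its east and west sides, then the fractal strictly self-assembles in the 2D aTAM.
\end{theorem*}

Bandwidth counts disjoint paths between opposite sides. Our hypothesis is of the same kind, with the explicit requirement that the ends of the paths line up. Our proofs do not use this theorem.

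We derive both of our results from one construction. Since independent branches cannot be synchronized, we perform the whole computation along a single walk. The walk is defined recursively: whatever it does on the points of the fractal, it later repeats on copies of the generator. The main difficulty is that a point can hold only a bounded amount of traffic, while it belongs to a copy of every stage of the fractal. We resolve this by sending different visits to a copy through different channels. The load on a point is then bounded by an absolute constant, however many levels of the recursion lie above it.

We borrow three ideas. The local structure at a point is computed from the position of the point in its copy of the generator and from the structure one level up, as in the self-describing circuits of \cite{Becker,BHP} and, earlier, in hierarchical tilings \cite{Mozes,DRS}. Bits are written and read by blocking one of two paths, as in \cite{CFS}. Finally, we use a self-avoiding finite-state walker as an intermediate model, similar to the turedos of Pchelina, Schabanel, Seki and Theyssier \cite{Turedo}.

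\section{Formal definitions of the model and of the fractals}

Two points of $\Z^d$ are \emph{adjacent} if they are at distance $1$, and two sets are adjacent if they contain adjacent points. Paths and connectivity refer to this adjacency.

A \emph{tile type} is a unit cube, which may be translated but not rotated, with a \emph{glue} on each side. A glue has a label and a strength. We only need strengths $0$ and $1$, and we do not mention glues of strength $0$. A \emph{configuration} over a finite set $T$ of tile types is a partial function $\alpha:\Z^3\dashrightarrow T$. Adjacent tiles \emph{bind} if their abutting glues are equal and have strength $1$.

A singly-seeded, temperature-1 \emph{tile assembly system} (TAS) is a triple $\mathcal T=(T,\sigma,1)$, where the \emph{seed} $\sigma$ is a configuration with one tile. A tile may \emph{attach} at an empty location if it binds to at least one tile that is already present. A configuration is a \emph{producible assembly} if it results from $\sigma$ by a finite or infinite sequence of attachments. It is \emph{terminal} if no tile can attach to it. We say that $\mathcal T$ is \emph{directed} if it has exactly one producible terminal assembly, and that $X\subseteq\Z^3$ \emph{strictly self-assembles} in $\mathcal T$ if every producible terminal assembly has domain $X$.

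Let $d\in\{2,3\}$, let $c_1,\ldots,c_d\ge2$ be integers, and let $C$ be the diagonal matrix with these entries. A \emph{generator} is a subset $G$ of the \emph{box} $\prod_i\{0,\ldots,c_i-1\}$ that contains the origin. Its \emph{stages} are $G_0=\{0\}$ and $G_{t+1}=CG_t+G$. The \emph{discrete self-similar fractal} that it generates is $F=\bigcup_tG_t$. The set $F$ is the disjoint union of the \emph{blocks} $Cp+G$, for $p\in F$. For $t\ge1$, the stage $G_t$, with the matrix $C^t$, is another generator of the same fractal.

Let $U=\{\pm e_1,\ldots,\pm e_d\}$ be the set of unit vectors. For $X\subseteq\Z^d$, we write $\widehat X=X$ if $d=3$ and $\widehat X=X\times\{0,1\}$ if $d=2$. In the latter case, vectors of $\Z^2$ act on $\Z^3$ by horizontal translation.

\begin{definition}
A \emph{$k$-crossbar} for a generator $G$ is a family of $k$ connected, pairwise disjoint and pairwise adjacent subsets of $\widehat G$ such that each member $S$ is adjacent to $S+Cs$ for every $s\in U$. A fractal is \emph{wide} if, for every $k$, it has a connected generator with a $k$-crossbar.
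\end{definition}

\section{The walk}\label{sec:walk}

In this section, we construct the walk that the tiles will follow. Throughout the paper, $m=250$.

A \emph{plan} is a finite or infinite sequence of \emph{events}, performed starting from the origin of $F$. An event is either a \emph{move} by a vector $s\in U$ to another point of $F$, or one of the \emph{operations}
\[
\op{store},\qquad \op{load},\qquad \op{shift}_s,\qquad \op{descend}_s\qquad(s\in U)
\]
at the current point. For now, the operations are only symbols. A move is \emph{fresh} if its target has not been visited before.

The \emph{log} of a point $p$ is the word that lists, in order, the events involving $p$. It has the letter $\op{in}_s$ for a move by $s$ into $p$, the letter $\op{new}_s$ for a fresh move by $s$ out of $p$, the letter $\op{out}_s$ for any other move by $s$ out of $p$, and the name of each operation performed at $p$. Logs are similar to the window movies of \cite{WML}.

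Every event has a \emph{rank}. The $k$-th move between two given adjacent points, counting both directions, has rank $k$. The $k$-th operation of type \op{shift} or \op{descend} at a given point, counting all of these together, has rank $k$. Every \op{store} and \op{load} has rank $0$. The rank of an event can be computed from any log in which it appears. A fresh move has rank $1$.

\begin{definition}
A plan is \emph{tame} if every log has at most $m$ letters and, in every log, the letters \op{store} and \op{load} alternate, beginning with \op{store}, and \op{store} occurs at most six times.
\end{definition}

Fix a connected generator $G$ of $F$ with an $(m+1)$-crossbar, and let $S_0,\ldots,S_m\subseteq G$ be the projections of its members to $\Z^d$. Each point of $G$ lies in at most two of these sets. Each union $S_j\cup S_k$ is connected, and $S_k$ is adjacent to $S_k+Cs$. In particular, each $S_k$ has at least two points. We fix the following objects in $G$ and use their translates in the other blocks.
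\begin{itemize}
\item A \emph{hub} $h_k\in S_k$ for each $k$, with $h_0\ne h_1$.
\item For all $j$ and $k$, a \emph{route} from hub $j$ to hub $k$. This is a simple path in $S_j\cup S_k$ from $h_j$ to $h_k$.
\item For all $s$ and $k$, a \emph{bridge} $(s,k)$. This is a simple path from $h_k$ to $h_k+Cs$ that runs in $S_k$, steps into $S_k+Cs$, and stays there. Let $u_s\in G$ be such that bridge $(s,1)$ enters the second block at $u_s+Cs$.
\item For each $u\in G$, a \emph{tour} from $u$. This is a depth-first traversal of a spanning tree of $G$ that starts and ends at $u$, with $\op{shift}_s$ inserted before each move by $s$.
\end{itemize}

The \emph{refinement} $\rho(V)$ of a tame plan $V$ imitates $V$ with blocks in place of points. It begins as follows.
\begin{enumerate}
\item[(R0)] Tour the block $G$ from the origin, then follow a fixed simple path in $G$ to hub $0$.
\end{enumerate}
It then treats the events of $V$ in order. For an event of rank $k$ that starts at $p$, it first follows the route from hub $j$ to hub $k$ in the block of $p$, where $j$ is the rank of the previous event ($j=0$ for the first event). It continues according to the kind of event.
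\begin{enumerate}
\item[(R1)] For an operation, perform the same operation.
\item[(R2)] For a move by $s$ that is not fresh, follow bridge $(s,k)$.
\item[(R3)] For a fresh move by $s$, perform \op{store} and $\op{descend}_s$. Follow bridge $(s,1)$ as far as $C(p+s)+u_s$, tour the block of $p+s$ from there, and go back along the bridge to $Cp+h_1$. Perform \op{load}, and then follow the whole bridge.
\end{enumerate}
In each case, we end at hub $k$ in the block of the point where the event ends.

Our first technical result says that refinement has a fixed point.

\begin{lemma}\label{lem:fixed}
Assume $G$ is a connected generator of $F$ with an $(m+1)$-crossbar. Then there is a tame plan $W$ that visits every point of $F$ and satisfies $\rho(W)=W$. In $W$, the log of $Cp+g$ depends only on $g\in G$ and on the log of $p$.
\end{lemma}

The idea of the proof is that a log has at most twelve letters of any one rank, and a point of a block is used for at most two ranks. This bounds the logs of $\rho(V)$ independently of the number of hubs and of the size of $G$. We can therefore iterate $\rho$, starting from the empty plan. See Section~\ref{app:walk} for the full proof.

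We now give the operations their meaning. Let $L(p)$ be the complete log of $p$ in $W$, and let $\Lambda=\{L(p)\mid p\in F\}$, which is finite. By Lemma~\ref{lem:fixed}, there is a function $\chi:G\times\Lambda\to\Lambda$ with $L(Cp+g)=\chi(g,L(p))$. Define the \emph{name} of a point by
\[
\nu(Cp+g)=(g,L(p)),\qquad\text{so that}\qquad L(x)=\chi(\nu(x))\quad\text{for all }x\in F.
\]
The walk carries a \emph{value} in $G\times\Lambda$, initially $\nu(0)$, and each point has a \emph{register}. The operation \op{store} copies the value into the register of the current point, and \op{load} copies the contents of that register into the value. The remaining operations change the value:
\[
\op{shift}_s:(g,P)\mapsto(g+s,P),\qquad\qquad \op{descend}_s:(g,P)\mapsto(u_s,\chi(g,P)).
\]
If $g+s\notin G$, then $\op{shift}_s$ does nothing.

Our second technical result says that the walk learns the entire log of a point, including its future, on first arrival.

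\begin{lemma}\label{lem:names}
Whenever $W$ makes a fresh move to a point $x$, its value is $\nu(x)$.
\end{lemma}

Intuitively, \op{descend} turns the name of a point into the name of the entrance of its block, and the shifts keep the name correct during the tour. The surrounding \op{store} and \op{load} hide this excursion from the level above. See Section~\ref{app:walk} for the full proof.

\section{The tile set}\label{sec:tiles}

In this section, we convert $W$ into a TAS. Tiles cannot revisit a location, so we first make the walk self-avoiding by giving each point finitely many copies.

Let $I$ be a finite set of \emph{indices}. A \emph{site} is a pair $(p,i)\in F\times I$. A \emph{step} leads from $(p,i)$ either to $(p,j)$ with $j\ne i$, or to $(p+s,i)$ with $s\in U$. Some indices are grouped into disjoint \emph{switches} $(w,w',r,r',b_0,b_1)$. To \emph{write} a bit $\beta$ in a switch at $p$, we visit its sites $w,b_\beta,w'$ consecutively. To \emph{read} the bit later, we visit $r$, then whichever of $b_0,b_1$ is still unvisited, and then $r'$.

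\begin{definition}
A \emph{walker} has a finite set of states, one of which is initial. Each state specifies the current index and, unless it is initial, the previous index and the displacement of the step just taken. Each state has at most one successor, except for \emph{test} states. A test state is at index $r$ of a switch and has two successors, which step to $b_0$ and $b_1$. The successor of each of these steps to $r'$. Some states are marked as \emph{writing}. A writing state has stepped from $w$ to $b_0$ or $b_1$, and its successor steps to $w'$.

The walker \emph{covers} $F\times I$ if it has a run, starting at the origin in the initial state, such that:
\begin{enumerate}
\item every site is visited exactly once;
\item at each test, one of the two sites $b_0,b_1$ was visited earlier in a writing state, and the run steps to the other; and
\item every switch in which a writing state occurs is later tested at the same point.
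\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:walker}
Assume $F$ has a connected generator with an $(m+1)$-crossbar. Then there are a finite set $I$ and a walker that covers $F\times I$.
\end{lemma}

The walker follows $W$. On first reaching $p$, it knows $L(p)$ by Lemma~\ref{lem:names}. It writes one copy of $L(p)$ for each later visit, and it uses up all the sites at $p$ that will never be needed. See Section~\ref{app:tiles} for the full proof.

\begin{lemma}\label{lem:tiles}
Assume some walker covers $F\times I$, and $F$ has a connected generator with an $|I|$-crossbar. Then $\widehat F$ strictly self-assembles in a directed, singly-seeded TAS at temperature 1.
\end{lemma}

Here, each site becomes a member of the crossbar in one block, and it is filled by a tree of tiles that all record the state of the walker. At a test, growth proceeds toward both $b_0$ and $b_1$, and one branch runs into the path left by the write. See Section~\ref{app:tiles} for the full proof.

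The generators in Lemmas~\ref{lem:walker} and~\ref{lem:tiles} need not be the same. The first one determines $I$, and the second is chosen afterward. Together, the two lemmas give our general result.

\begin{theorem}\label{thm:wide}
If $F$ is a wide fractal, then $\widehat F$ strictly self-assembles in a directed, singly-seeded TAS at temperature 1.
\end{theorem}

Theorems~\ref{thm:sponge} and~\ref{thm:carpet} follow from Theorem~\ref{thm:wide} and the next lemma, which is also proved in Section~\ref{app:tiles}.

\begin{lemma}\label{lem:wide}
Assume $G$ satisfies the hypothesis of Theorem~\ref{thm:sponge} or of Theorem~\ref{thm:carpet}. Then, for every $t\ge1$, the stage $G_t$ is connected and has a $2^t$-crossbar.
\end{lemma}

\section{Future work}

We showed that wide fractals, including the Menger sponge and the two-layer Sierpinski carpet, strictly self-assemble without cooperation. Is there a discrete self-similar fractal that strictly self-assembles in 3D at temperature 2 but not at temperature 1? Our tile sets are very large, and we made no attempt to optimize them. How many tile types does the Menger sponge need? Finally, our systems grow along one path with side branches of bounded size. Can a temperature-1 system build the sponge so that every tile is reached from the seed along a path whose length is linear in its distance from the seed?

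\appendix

\section{Walk appendix}\label{app:walk}

Here we prove the lemmas of Section~\ref{sec:walk}.

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
Let $V$ be a tame plan. Its ranks are at most $m$, so $\rho(V)$ is defined. The refinement stays in the blocks of the points that $V$ visits, so it is a plan. The rank and freshness of an event do not depend on later events, so $\rho$ maps prefixes to prefixes.

\medskip\noindent\underline{Fresh moves.}
Rule (R0) tours the block of the origin. The block of any other point is first entered when (R3) is applied to the fresh move to that point, and it is toured at once. Hence the fresh moves of $\rho(V)$ are exactly these first entries and the moves of each tour that lead away from its start in the spanning tree.

\medskip\noindent\underline{The plan $\rho(V)$ is tame.}
Fix a point $x=Cp+g$. We count the letters of its log in $\rho(V)$. In the log of $p$ in $V$, at most twelve letters have rank $0$. For $k\ge1$, at most six moves and one operation have rank $k$.

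Call each of the following a \emph{leg}: a route, one traversal of all or part of a bridge, and the path in (R0). A leg is a simple path, so it adds at most two letters to any log. A route through $x$ has an end at some hub $k$ with $g\in S_k$. A bridge leg through $x$ comes from a move into or out of $p$ of some rank $k$ with $g\in S_k$. There are at most two such values of $k$.

Every route in the block of $p$, except possibly the very first route of $\rho(V)$, joins the hubs of two consecutive letters of the log of $p$. So, for each $k$, at most $2\cdot12+1=25$ of these routes have an end at hub $k$. The moves of rank $k$ give at most $6\cdot3=18$ bridge legs. Therefore, at most $2(25+18)+1=87$ legs contain $x$, and they add at most $174$ letters.

The block is toured at most once. This adds at most six entries, six exits and six shifts, or $18$ letters. All other operations take place at hubs, and $g=h_k$ for at most two values of $k$. Thus (R1) adds at most $24$ operations. There are at most six fresh moves out of $p$, so (R3) adds at most $18$ more. The total is at most $174+18+24+18=234\le m$.

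Since $h_0\ne h_1$, the letters \op{store} and \op{load} at $Cp+h_0$ are exactly those of $p$, in the same order. At $Cp+h_1$, there is one \op{store} followed by one \op{load} for each fresh move out of $p$. No other point of the block has either letter. Hence $\rho(V)$ is tame.

\medskip\noindent\underline{The fixed point.}
Let $W_0$ be the empty plan and $W_{j+1}=\rho(W_j)$. By induction, $W_j$ is tame, is a prefix of $W_{j+1}$, and visits all of $G_j$. Let $W$ be the limit of these plans. It is tame, it visits all of $F$, and $\rho(W)=W$.

\medskip\noindent\underline{The logs.}
The events of $\rho(W)$ that involve the block of $p$ come from the events recorded in the log of $p$, together with (R0) if $p=0$. We check that this log determines them, up to translation by $Cp$.

We have $p=0$ exactly when the log does not begin with a letter $\op{in}_s$. Otherwise, its first letter is the only fresh move into $p$. Fresh moves out of $p$ are marked, and all ranks can be computed from the log. For an event that starts at $p$, the previous event of $W$, if there is one, is the previous letter of the log. This determines the route that is taken. Rules (R0)--(R3) then determine all the events that involve the block, in order, and our description of the fresh moves determines which of them are fresh. Since $\rho(W)=W$, the log of $Cp+g$ in $W$ depends only on $g$ and the log of $p$.
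\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:names}]
By tameness, every \op{load} is preceded by a \op{store} at the same point, so the value is always defined. We use the following fact about tours.
\begin{quote}
$(*)$ If a tour starts with the name of its starting point as its value, then each of its moves is made with the name of the target as its value.
\end{quote}
Indeed, the names in the block of $p$ are the pairs $(g,L(p))$, and each move by $s$ is preceded by $\op{shift}_s$.

We prove the lemma for each prefix $W_j$ by induction on $j$. The functions $L$, $\chi$ and $\nu$ always refer to the whole plan $W$. There is nothing to prove for $W_0$. Assume that the lemma holds for $W_j$. We show the following for each prefix $V$ of $W_j$, by induction on its length:
\begin{enumerate}
\item the value after $\rho(V)$ equals the value after $V$;
\item for every $p$, the register of $Cp+h_0$ after $\rho(V)$ equals the register of $p$ after $V$; and
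\item each fresh move of $\rho(V)$ is made with the name of its target as its value.
\end{enumerate}

If $V$ is empty, then $\rho(V)$ consists of (R0). By $(*)$, its fresh moves have the correct values and it ends with the value $\nu(0)$. No register is written.

Now append one event to $V$. If it is an operation, then (R1) applies the same operation to the same value. A \op{store} or \op{load} has rank $0$, so it is applied at $Cp+h_0$. If the event is a move that is not fresh, then no value or register changes. In both cases, the refinement makes no fresh move.

Finally, suppose that the event is a fresh move from $p$ to $y=p+s$. By the assumption on $W_j$ and by part~1, the value at the start of (R3) is $\nu(y)$. It is stored at $Cp+h_1$, which does not affect part~2. Then $\op{descend}_s$ changes the value to
\[
(u_s,\chi(\nu(y)))=(u_s,L(y))=\nu(Cy+u_s).
\]
So the fresh move into the block of $y$ has the correct value, and by $(*)$ so do the moves of the tour. The tour changes no register. Hence \op{load} restores $\nu(y)$, and all three parts hold.

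Taking $V=W_j$ in part~3 proves the lemma for $W_{j+1}$.
\end{proof}

\section{Tile set appendix}\label{app:tiles}

Here we prove the lemmas of Section~\ref{sec:tiles}.

\subsection{The self-avoiding walker}

\begin{proof}[Proof of Lemma~\ref{lem:walker}]
Let $G$, $W$, $\Lambda$ and $\chi$ be as in Section~\ref{sec:walk}. A \emph{bank} is a list of $\lceil\log_2(|G|\cdot|\Lambda|)\rceil$ switches. It can hold a value or a log, which is written or read one bit at a time. The set $I$ consists of:
\begin{itemize}
\item a \emph{start} index;
\item a \emph{port} $(i,\varepsilon,k)$ for all $1\le i\le d$, $\varepsilon\in\{0,1\}$ and $1\le k\le m$;
\item one bank for each port; and
\item six \emph{register banks}.
\end{itemize}
To the move of rank $k$ between $p$ and $p+e_i$, in either direction, we assign the port $(i,p_i\bmod2,k)$. The two edges at a point that are parallel to $e_i$ get different parities. Hence different moves that involve a point $p$ get different ports. Moreover, $L(p)$ and the parities of the coordinates of $p$ determine which port goes with which letter.

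The walker remembers these parities and the current value of $W$. Once it has learned them, it also remembers the log of the current point and its position in that log. It begins at the start index at the origin, with value $\nu(0)$, and acts as follows.

\medskip\noindent\underline{Opening a point.}
At the start, and after each fresh move, the walker is at a point $p$ with value $\nu(p)$, by Lemma~\ref{lem:names}. It computes $L(p)=\chi(\nu(p))$. Call a site at $p$ \emph{reserved} if it is the start site of the origin, is the port of a move in $L(p)$, belongs to the bank of the port of a non-fresh move into $p$, or belongs to the $j$-th register bank where $L(p)$ has at least $j$ loads. The walker can compute the set of reserved sites. For each non-fresh move into $p$, it writes $L(p)$ in the bank of the corresponding port. It then visits all unreserved sites at $p$, in a fixed order, without using test or writing states.

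\medskip\noindent\underline{Following the log.}
The walker next processes the letters of $L(p)$ in order. It carries out \op{shift} and \op{descend} in its memory. At the $j$-th \op{store}, it writes the value in the $j$-th register bank, unless $L(p)$ has no $j$-th \op{load}, in which case it does nothing. At the $j$-th \op{load}, it reads that bank. This gives the correct value because stores and loads alternate. At a letter $\op{out}_s$ or $\op{new}_s$, it steps to the port of that move at $p$, and then to the same port at $p+s$. It remembers whether the move was fresh.

\medskip\noindent\underline{Returning to a point.}
After a non-fresh move into $p$, the walker reads the bank of the port at which it arrived. This recovers $L(p)$. The port identifies the current letter, and the walker resumes following the log.

\medskip
The walker needs finitely many states, and its only branchings are the tests made while reading. By induction on the events, it follows $W$ with the correct values, and it reads only banks that it has already written.

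Every point $p$ is opened, and every letter of $L(p)$ is eventually processed. So each reserved port is visited exactly once. Each reserved bank is written once and later read once, and these two passes together visit each of its sites exactly once. The start site of the origin is visited at the beginning, and each unreserved site is visited when its point is opened. Thus the walker covers $F\times I$.
\end{proof}

\subsection{From the walker to tiles}

Every tile type $t$ that we create, except for the seed type, has one \emph{input} side, whose glue is labeled $t$. Each of its other glues is an \emph{output}. An output is labeled with the name of a type whose input is on the opposite side. Suppose that $\alpha$ is a configuration of finitely many such types, with one seed tile, in which the input of every other tile binds to a neighbor, called its \emph{parent}. Suppose also that following parents from any tile leads to the seed.

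\begin{observation}\label{obs:directed}
If every output of every tile of $\alpha$ faces either a child or an ancestor of that tile, then $\alpha$ is the only producible terminal assembly of the TAS formed by its tile types and its seed.
\end{observation}

\begin{proof}
We claim that every producible assembly is a part of $\alpha$ that is closed under taking parents. In such an assembly, no input is exposed, and neither is any output that faces an ancestor. So a new tile must bind to an output that, in $\alpha$, faces a child. The only type with that label on the opposite side is the type of the child. This proves the claim by induction, and it passes to limits.

If such an assembly is not all of $\alpha$, then some missing tile has its parent present and can attach. Finally, $\alpha$ is produced by attaching its tiles in order of their number of ancestors, and it has no exposed glue.
\end{proof}

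\begin{proof}[Proof of Lemma~\ref{lem:tiles}]
Let $H$, with matrix $D$, be a connected generator of $F$ with an $|I|$-crossbar. Since $\widehat H$ is connected, we can repeatedly add an unused point to a member adjacent to it, until the members partition $\widehat H$. Fix a spanning tree of each member. Fix one edge, called a \emph{door}, between every two members, and one between $S$ and $S+De_i$ for every member $S$ and every $i\le d$.

\medskip\noindent\underline{Assigning members to indices.}
Give six members to each switch, and one member to each remaining index. Within a switch, assign any two of the six to $b_0$ and $b_1$. The doors to the other four members mark four points, not necessarily distinct, in the tree of $b_0$, and four in the tree of $b_1$.

There are three ways to split the four members into two pairs. In either tree, each way gives two paths, one joining the marked points of each pair. In a given tree, these paths are disjoint for at most one of the three ways. Indeed, if they are disjoint, then some edge of the tree separates the two pairs, and for the other two ways both paths contain that edge. Hence there is a way for which the paths meet in both trees. We assign one of its pairs to $w,w'$ and the other to $r,r'$.

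Write $X_i$ for the member assigned to $i$, and call $Dp+X_i$ the \emph{station} of the site $(p,i)$. The stations partition $\widehat F$. After translating the trees and doors to all blocks, every step between sites corresponds to a door between their stations.

For $b\in\{b_0,b_1\}$, let $P_b$ be the path in the tree of $X_b$ from the door to $w$ to the door to $w'$. Let $a_b\in X_b$ be the end of the door to $r$. If $a_b\in P_b$, let $Z_b=\emptyset$. Otherwise, let $Z_b$ be the component of $a_b$ in the tree with $P_b$ removed. In the latter case, exactly one edge of the tree leaves $Z_b$, and it leads to $P_b$. The door to $r'$ does not have its end in $Z_b$, because the tree path from $a_b$ to that door meets $P_b$.

\medskip\noindent\underline{The tile types.}
A state $q$ with index $i$ determines the door through which its station is entered. Root the tree of $X_i$ at the end of that door. For the initial state, choose any root. For $u\in X_i$, the type named $(q,u)$ has the following glues.
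\begin{itemize}
\item Its input faces the parent of $u$ in the rooted tree, or faces the entrance door if $u$ is the root. The root type of the initial state has no input and is the seed type.
\item For each child $u'$ of $u$, it has an output labeled $(q,u')$ that faces $u'$. There is one exception: if $q$ is a writing state with index $b$, then we omit the output from $P_b$ into $Z_b$.
\item For each successor $q'$ of $q$ whose entrance door starts at $u$, it has an output across that door, labeled with the root type of $q'$.
\end{itemize}
We keep only the types that occur in the configuration defined next.

\medskip\noindent\underline{The terminal assembly.}
If the run visits $(p,i)$ in state $q$, then $\alpha$ places the type $(q,u)$ at $Dp+u$ for each $u\in X_i$, again with one exception. Suppose that $q$ is a writing state with index $b$. This switch is later tested at $p$, exactly once. Let $q^*$ be the successor of that test with index $b$, that is, the successor that the run does not take. For $u\in Z_b$, we let $\alpha$ place $(q^*,u)$ at $Dp+u$ instead.

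Every site is visited exactly once, so $\alpha$ is well defined and its domain is $\widehat F$. No side of a tile of $\alpha$ has been given two glues. Indeed, tree edges stay inside a station, and the entrance and exit doors lead to different stations. For a test, this is because the previous site is neither the written site, which the run left for $w'$, nor the unvisited one.

The tiles of each state of the run form a tree whose root binds to a tile of the previous state. For a writing state, the exit door has its end in $P_b$, so removing $Z_b$ does not affect this. If $Z_b\ne\emptyset$, then its tiles form a tree rooted at $a_b$, which binds to a tile of the test. Hence following parents always leads to the seed. Furthermore, $P_b$ is the path from the entrance to the exit of a written station. So all of its tiles are ancestors of the tiles of all later states, and of the tiles in $Z_b$.

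It remains to consider the outputs that do not face a child. Each belongs to the branch of a test that the run does not take. If $Z_b=\emptyset$, then the only such output is the one across the door from $r$, and it faces $a_b\in P_b$. If $Z_b\ne\emptyset$, then no tile in $Z_b$ has an output toward $r'$, and the only such output is on the tree edge from $Z_b$ to $P_b$. In both cases, the output faces an ancestor. Observation~\ref{obs:directed} completes the proof.
\end{proof}

\subsection{Finding crossbars}

\begin{proof}[Proof of Lemma~\ref{lem:wide}]
It suffices to construct the crossbars. Indeed, $G_{t+1}=C^tG+G_t$ consists of copies of $G_t$ arranged like $G$. A crossbar for $G_t$ shows that neighboring copies are adjacent, so all stages are connected by induction. Let $k=2^t$.

\medskip\noindent\underline{The case of Theorem~\ref{thm:sponge}.}
Call a coordinate on axis $i$ \emph{extreme} if each of its $t$ digits in base $c_i$ is $0$ or $c_i-1$. Since $G$ contains the edges of its box, $G_t$ contains every point of its box that has at least two extreme coordinates. Let $x_1,\ldots,x_k$ and $y_1,\ldots,y_k$ be the extreme coordinates on the first two axes, and let $\zeta=c_3^t-1$. For $1\le i\le k$, define
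\[
S_i=\{(x,y_i,0)\mid 0\le x<c_1^t\}\ \cup\ \{(x_i,y,\zeta)\mid 0\le y<c_2^t\}\ \cup\ \{(x_i,y_j,z)\mid 1\le j\le k,\ 1\le z\le\zeta\}.
\]
Each $S_i$ is a connected subset of $G_t$. These sets are disjoint, since they differ in $y$ when $z=0$ and in $x$ when $z>0$. The points $(x_i,y_j,1)\in S_i$ and $(x_i,y_j,0)\in S_j$ are adjacent. Finally, $S_i$ contains a full line of the box parallel to each axis, the vertical one being at $(x_i,y_i)$. So $S_i$ is adjacent to $S_i+C^ts$ for every $s\in U$.

\medskip\noindent\underline{The case of Theorem~\ref{thm:carpet}.}
We use two standard consequences of planarity for paths in a rectangle of the grid. A left-to-right path meets every bottom-to-top path. Disjoint left-to-right paths end in the same vertical order in which they start, and likewise for bottom-to-top paths. We also use Menger's theorem: if no set of fewer than $k$ vertices meets all paths from $A$ to $B$, then there are $k$ disjoint paths from $A$ to $B$.

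We show by induction that $G_t$ has a horizontal and a vertical linkage of $k$ paths each. This is the hypothesis when $t=1$. Given such linkages in $G_t$, their ends form a set of $k$ \emph{terminals} on each side of the box. A set of fewer than $k$ points misses one horizontal path and one vertical path. The union of these two paths is connected and contains a terminal of every side. By Menger's theorem, the terminals of any two sides are joined by $k$ disjoint paths, which necessarily use all the terminals of both sides.

Take a simple path of the horizontal linkage of $G$, and consider the corresponding copies of $G_t$ in $G_{t+1}$. Regard the first copy as entered from the left and the last as exited to the right. Each copy is then entered and exited through two different sides, and we join the terminals of those sides by $k$ disjoint paths. The terminals of neighboring copies face each other, so these paths combine into $k$ disjoint paths across $G_{t+1}$.

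Doing this for both paths of the linkage of $G$ gives $2k$ disjoint paths. On both sides, their ends occupy exactly the rows $c_2^ty+y'$, where $y$ is an end row of the linkage of $G$ and $y'$ is an end row of the linkage of $G_t$. So they form a horizontal linkage. The vertical case is symmetric, which completes the induction.

Now let $A_1,\ldots,A_k$ and $B_1,\ldots,B_k$ be the horizontal and vertical linkages of $G_t$, and define
\[
S_i=(A_i\times\{0\})\cup(B_i\times\{1\}).
\]
These sets are disjoint. Every $A_i$ meets every $B_j$, so they are connected and pairwise adjacent. A linkage preserves the order of its ends, so each $A_i$ starts and ends in the same row, and each $B_i$ starts and ends in the same column. Hence $S_i$ is adjacent to $S_i+C^ts$ for every $s\in U$, and $S_1,\ldots,S_k$ form a $k$-crossbar.
\end{proof}

\end{document}
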